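\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\la}{\lambda}
\newcommand{\lo}{\underline\lambda}
\newcommand{\hi}{\overline\lambda}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{Vanishing Viscosity Limit for Incompressible Viscoelasticity in the Critical Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper treats the incompressible Hookean viscoelastic system in $\R^n$, $n\ge2$, uniformly in time and in the viscosity $\mu$. Cai, Lei, Lin and Masmoudi proved a uniform existence theorem in two dimensions for data that are small in a weighted Sobolev space of high order, with a highest-order energy that may grow in time. We show that smallness in the scale-invariant Besov space $\dot B^{n/2}_{2,1}$ suffices. No weights are needed, and the threshold does not depend on $\mu\in[0,\infty)$. Higher Sobolev norms stay bounded, and the viscous solutions converge to the elastic one uniformly on $[0,\infty)\times\R^n$. For weighted data in two dimensions, we prove that the highest-order generalized energy is bounded. We also find the rate of the limit: for every nonzero small weighted datum and $2\le p\le\infty$, the supremum over all time of the $L^p$ error has exact order $\mu^{1/2-1/p}$.
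\end{abstract}

\section{Introduction}

A viscoelastic fluid stores energy in its deformation and loses energy through viscosity. For the Hookean energy $W(F)=\frac12|F|^2$, an incompressible fluid of this kind in $\R^n$ obeys
\begin{equation}\label{VE}
\begin{cases}
\partial_tv+v\cdot\nabla v+\nabla p=\mu\Delta v+\nabla\cdot(FF^\top),\\
\partial_tF+v\cdot\nabla F=\nabla v\,F,\\
\nabla\cdot v=0.
\end{cases}
\end{equation}
Here $v$ is the velocity, $F$ the deformation tensor, $p$ the pressure and $\mu\ge0$ the viscosity. We use $(\nabla v)_{ij}=\partial_jv_i$ and $(\nabla\cdot F)_i=\partial_jF_{ij}$. The case $\mu=0$ is incompressible elastodynamics.

Write $U=(v,F-I)$. We call a datum $U_0$ \emph{admissible} if $\nabla\cdot v_0=0$, $\det F_0=1$, and $F_0^{-1}$ is the Jacobian matrix of a map. This says that $F_0$ comes from a volume-preserving deformation, and it implies $\nabla\cdot F_0^\top=0$. In two dimensions these are the constraints imposed in \cite{CLLM}.

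If $U$ solves \eqref{VE}, then $U(\rho t,\rho x)$ solves it with viscosity $\mu/\rho$. A theory that is uniform in $\mu$ therefore has its natural setting in a scale-invariant space. Among the invariant spaces $\dot B^{n/2}_{2,q}$, the only one contained in $L^\infty$ is
\[
B=\dot B^{n/2}_{2,1}(\R^n).
\]
Our main goal is to establish global existence and the vanishing viscosity limit in this space.

\subsection{A Review of Related Results}

For $\mu=0$ and small weighted data, global existence in three dimensions is due to Sideris and Thomases \cite{ST}. In two dimensions, Lei, Sideris and Zhou \cite{LSZ} proved almost global existence and Lei \cite{Lei} proved global existence; see also Wang \cite{Wang}. Cai \cite{Cai23} then showed that the highest-order energy stays bounded. More recently, Zhang and Zhou \cite{ZZ} observed that the Lagrangian equations have nonlinearities of wave maps type. They obtained global solutions of the inviscid system for small data in $B$. Their proof uses the solution by Candy and Herr \cite{CH} of the division problem, which was first solved by Tataru \cite{Ta}.

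For fixed $\mu>0$, small global solutions were constructed in \cite{LLZ05,LZ,CZ,LLZ08}, and in critical spaces in \cite{Qian,ZF}. A recent extension allows large velocity oscillations \cite{WXYY}. These results rely on dissipation, and their smallness conditions depend on $\mu$.

Existence uniformly in $\mu$ was proved by Kessenich \cite{Ke} in three dimensions and by Cai, Lei, Lin and Masmoudi \cite{CLLM} in two. Cai \cite{Cai22} treated the two-dimensional limit in Lagrangian coordinates. The theorem of \cite{CLLM} assumes that weighted norms of order $\kappa\ge12$ are at most $M$, and that those of order $\kappa-3$ are smaller than a constant $\epsilon_0<e^{-M}$. It bounds the highest-order energy by $C_0M^2\jp t^\gamma$ with $\gamma>0$, and the limit $\mu\to0$ follows by compactness. To our knowledge, the existing global results that are uniform in $\mu$ all require weighted data, and none gives a convergence rate valid uniformly for all time. For a different equation, the Landau--Lifshitz--Gilbert equation, an inviscid limit in the critical Besov space was obtained by Guo and Huang \cite{GH}.

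\subsection{Difficulties and Key Ideas}

In Lagrangian coordinates the linear part of \eqref{VE} is
\[
L=\Box-\mu\Delta\partial_t,\qquad \Box=\partial_t^2-\Delta .
\]
Frequencies with $\mu|\xi|\ll1$ behave like waves, and their interactions must be controlled without help from the damping. Frequencies with $\mu|\xi|\gg1$ do not propagate. They contain a slow mode $e^{-t/\mu}$, whose norm in the wave space of \cite{CH} is too large by the factor $(\mu|\xi|)^{1/2}$. The inviscid argument therefore does not extend directly.

Our first idea is to measure every frequency by a dissipation norm that is $L^2$ in time, and to add the wave norm only when $\mu|\xi|\le1$. Splitting frequencies at $1/\mu$ goes back to Danchin \cite{Da}. We prove that the two dyadic product estimates of \cite{CH} persist in the resulting spaces, with constants independent of $\mu$. The Lagrangian formulation to which we apply them is that of \cite{ZZ}, with the viscous terms added.

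Our second idea is to treat a change of viscosity $\mu\to(1+z)\mu$ as a small perturbation. The solution is then a power series in the data and in $z$. The scaling field, whose commutator with the viscous term is an obstacle in \cite{Ke,CLLM}, acts on this series by the Leibniz rule. The derivative in $z$ also gives the convergence rate.

The main result is the following.

\begin{thm}\label{T1}
Let $n\ge2$. There are $\epsilon_0,C_0>0$, depending only on $n$, with the following property. If $U_0$ is admissible and $\|U_0\|_B\le\epsilon_0$, then for every $\mu\in[0,\infty)$ the system \eqref{VE} has a global continuous distributional solution $U^\mu$ with datum $U_0$, and:
\begin{enumerate}
\item[(i)] $\displaystyle\sup_{t\ge0}\|U^\mu(t)\|_B^2+\mu\int_0^\infty\|\nabla v^\mu\|_B^2\,dt\le C_0\|U_0\|_B^2$.
\item[(ii)] If $U_0\in H^m$ for an integer $m>n/2$, then
\[
\sup_{t\ge0}\|U^\mu(t)\|_{H^m}^2+\mu\int_0^\infty\|\nabla v^\mu\|_{H^m}^2\,dt\le C(n,m)\|U_0\|_{H^m}^2 .
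\]
If $m>n/2+1$, the solution is unique in $L^\infty_{\rm loc}([0,\infty);H^m)$.
\item[(iii)] $\displaystyle\lim_{\mu\to0}\ \sup_{t\ge0}\|U^\mu(t)-U^0(t)\|_{L^\infty}=0$.
\end{enumerate}
In Lagrangian coordinates the solution is the unique small solution of \eqref{FP} in the space $\cX^{n/2}$ of Section 2.4. There it is a Lipschitz function of the Lagrangian data, uniformly in $\mu$.
\end{thm}

The next two theorems concern $n=2$ and the class of data of \cite{CLLM}. Write $v_0=\nabla^\perp V_0$ and $(F_0-I)_{ij}=\nabla_i^\perp H_{0,j}$, where $x^\perp=(-x_2,x_1)$. Let $\Omega=x^\perp\cdot\nabla$ and $S=t\partial_t+r\partial_r$, and let
\[
Z\in\{\partial_1,\partial_2,\Omega,S\},\quad \Lambda\in\{\partial_1,\partial_2,\Omega,r\partial_r\},\quad
\mathcal E_\kappa(t)=\sum_{|a|\le\kappa-1}\|Z^aU(t)\|_{L^2}^2 .
\]
We assume that $U_0$ is admissible and
\begin{equation}\label{hyp}
\sum_{|a|\le\kappa-1}\|\Lambda^a(V_0,H_0)\|_{H^1}\le M,\qquad \|U_0\|_{H^2}\le\epsilon_1 .
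\end{equation}

\begin{thm}\label{T2}
There is an absolute constant $\epsilon_1>0$ such that, for all $\kappa\ge4$ and $M>0$, the assumption \eqref{hyp} implies
\[
\mathcal E_\kappa(t)\le C(\kappa,M)\,M^2\qquad\text{for all }t\ge0,\ 0\le\mu\le1 .
\]
\end{thm}

\begin{thm}\label{T3}
Assume \eqref{hyp} with $\kappa=6$, and let $2\le p\le\infty$. For $t\ge0$ and $0\le\mu\le1$,
\begin{equation}\label{upper}
\|U^\mu(t)-U^0(t)\|_{L^p}\le C(M)\min\{1,\mu\jp t\}\,\jp t^{\frac1p-\frac12}.
\end{equation}
If $U_0\ne0$, there are $c,K,\mu_0>0$, depending on $U_0$, such that
\begin{equation}\label{lower}
\|U^\mu(t)-U^0(t)\|_{L^p}\ge c\,t^{\frac1p-\frac12}\qquad\text{for }0<\mu\le\mu_0,\ t\ge K/\mu .
\end{equation}
Consequently $\sup_{t\ge0}\|U^\mu(t)-U^0(t)\|_{L^p}\approx\mu^{\frac12-\frac1p}$ as $\mu\to0$.
\end{thm}

\begin{remark}
Theorem \ref{T1} applies to data that are small in $H^s$ for any one $s>n/2$. The space $B$ cannot be enlarged to $\dot B^{n/2}_{2,q}\cap L^\infty$ with $q>1$. In Section 4.4 we give data tending to zero in that space, and in $H^{n/2}$, whose solutions do not tend to zero in $L^\infty$. We do not decide whether such larger classes still give global existence.
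\end{remark}

\begin{remark}
Theorem \ref{T2} removes the factor $\jp t^\gamma$ from the highest-order energy, and its threshold is independent of $\kappa$ and $M$. We omit $\partial_t$ from the vector fields because, for $\mu>0$, it costs two space derivatives of the data. The $L^2$ norms of the potentials $V,H$ and the weighted dissipation integrals, which also appear in \cite{CLLM}, are not estimated here. All our results concern the Hookean energy.
\end{remark}

\begin{remark}
By Theorem \ref{T3}, the uniform rate in $L^\infty$ is exactly $\sqrt\mu$. Convergence in the energy norm is never uniform in time for these data, unless $U_0=0$.
\end{remark}

Section 2 reformulates the system and introduces the function spaces. Section 3 contains the linear and bilinear estimates. Theorem \ref{T1} is proved in Section 4, and Theorems \ref{T2} and \ref{T3} in Section 5.

\section{The Equations and Their Basic Properties}

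\subsection{The Equations in Lagrangian Coordinates}

Write $F_0^{-1}=\nabla y_0$. Since $F_0-I$ is small, $y_0$ is a volume-preserving $C^1$ diffeomorphism. Let $X(t,y)=y+Y(t,y)$ be the flow of $v$ with $X(0,\cdot)=X_0=y_0^{-1}$. For a function $w(t,x)$, put $\tilde w=w\circ X$. Then
\[
\tilde U=(Y_t,G),\qquad G=\nabla Y .
\]
Let $A$ be the adjugate matrix of $I+G$. It is a polynomial in $G$, and it equals $(I+G)^{-1}$ when $\det(I+G)=1$. By the chain rule and the Piola identity $\partial_aA_{aj}=0$, the system \eqref{VE} becomes
\begin{equation}\label{Lag}
(I+G)^\top\big(\Box Y-\cW(G)\big)+\nabla\tilde p=0,\qquad \det(I+G)=1,
\end{equation}
where $\cW(G)=\mu\,\partial_a\big((AA^\top)_{ab}\,\partial_bY_t\big)$.

\subsection{Reformulation of the System}

We allow the viscosity to be $(1+z)\mu$, with $z$ a small real number, while $L$ keeps the viscosity $\mu$. Put
\[
\cV=\mu\,\partial_a\Big(\big((1+z)AA^\top-I\big)_{ab}\,\partial_bY_t\Big),
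\]
so that $\Box Y-(1+z)\cW=LY-\cV$. Let $\PP$ be the Leray projection, and let $L^{-1}$ and $\Box^{-1}$ be the solution operators with zero Cauchy data. Set
\[
\cB(G,f)=\PP(G^\top f),\qquad \det(I+G)=1+\operatorname{tr}G+\sigma(G).
\]
Thus $\sigma(G)$ is the sum of the principal minors of $G$ of order at least two. We apply $\PP$ to the first equation of \eqref{Lag} and use the second to recover $(1-\PP)Y$. This gives the equivalent equation
\begin{equation}\label{FP}
G=G_L+\cM(G,z),
\end{equation}
where
\[
\cM(G,z)=\nabla L^{-1}\big[\PP\cV-\cB(G,LY-\cV)\big]-\nabla^2\Delta^{-1}\sigma(G).
\]
Here $G_L=\nabla Y_L$ and $LY_L=0$, and the value of $(\partial_tY_L,\nabla Y_L)$ at $t=0$ is the \emph{free datum}
\[
u=(\PP\tilde v_0,\nabla\PP Y_0).
\]
For $\mu=0$ this is the formulation of \cite{ZZ}.

The free datum determines the full datum. Indeed, $\det(I+G)=1$ and its time derivative $\nabla\cdot(A\tilde v)=0$ give
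\begin{equation}\label{con}
G_0=\nabla\PP Y_0-\nabla^2\Delta^{-1}\sigma(G_0),\qquad
\tilde v_0=\PP\tilde v_0-(1-\PP)\big((A_0-I)\tilde v_0\big).
\end{equation}
The space $B$ is an algebra on which the Riesz transforms are bounded. Hence \eqref{con} has a unique small solution in $B$ for each small $u$. If also $u\in L^2$, the iteration converges in $L^2$ as well.

\subsection{Change of Variables and Commutation}

From now on $\|\cdot\|$ is the norm of $L^2(\R^n)$. The following lemma is standard; compare \cite{DM}.

\begin{lem}\label{comp}
Let $X$ be a volume-preserving $C^1$ diffeomorphism with $\|\nabla X-I\|_B$ small, and let $F=(\nabla X)\circ X^{-1}$. Then $\|w\circ X\|_B\approx\|w\|_B$, and for integers $m\ge1$,
\[
\|\nabla^m(w\circ X)\|\lesssim_m\|\nabla^mw\|+\|w\|_{L^\infty}\|\nabla^mF\| .
\]
The same statements hold for $X^{-1}$.
\end{lem}

\begin{proof}
The maps $X^{\pm1}$ are Lipschitz and preserve volume. Composition with them is bounded on $\dot H^{3/4}$, by the double integral formula for the norm, and on $\dot H^{-3/4}$ by duality. By interpolation it is bounded on $\dot B^s_{2,1}$ for $s=0,\frac12$.

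For $0\le s\le\frac n2-1$, multiplication by $\nabla X$ is an isomorphism of $\dot B^s_{2,1}$, by the usual product law \cite{BCD}. The identity $\nabla(w\circ X)=(\nabla w\circ X)\nabla X$ therefore carries the equivalence of norms from $s$ to $s+1$, and we reach $s=n/2$.

For the second statement, iterate $\partial_a(w\circ X)=(F_{ia}\partial_iw)\circ X$ and use the Gagliardo--Nirenberg--Moser inequalities. Finally, $\nabla X^{-1}-I$ is small in $B$ by the first statement, so the lemma applies to $X^{-1}$.
\end{proof}

For $n=2$ the chain rule gives
\[
(Zw)\circ X=Z\tilde w-(A\,\tilde ZY)\cdot\nabla\tilde w,
\]
where $\tilde ZY$ is $\partial_iY$, $\Omega Y-Y^\perp$ or $(S-1)Y$, respectively. Each application of this formula raises the order of one factor by one, and may add new factors of order at most one in $Y$. Thus $(Z^aw)\circ X$ is a linear combination of products
\begin{equation}\label{chain}
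Z^{b_0}\tilde w\prod_{i\ge1}Z^{b_i}Y,\qquad |b_i|\le|a|,\qquad |b_0|+\sum_{i\ge1}(|b_i|-1)_+\le|a| .
\end{equation}

\subsection{Notations and Function Spaces}

The letter $\la$ denotes a number in $2^{\mathbb Z}$. Let $P_\la$ be the radial Littlewood--Paley projection to $\la/2\le|\xi|\le2\la$, and $g_\la=P_\la g$. A function \emph{has frequency $\la$} if its spatial Fourier transform is supported in this annulus. We write $|D|=\sqrt{-\Delta}$. Mixed norms $L^pL^q$ are taken over $[0,\infty)\times\R^n$. Implicit constants never depend on $\mu$.

An \emph{atom} is a step function $\sum_{j=0}^J1_{[t_j,t_{j+1})}(t)\phi_j$ with $0=t_0<\dots<t_{J+1}=\infty$ and $\sum\|\phi_j\|^2\le1$. The space $\mathsf U^2$ consists of the sums $\sum c_ka_k$ of atoms $a_k$, with norm $\inf\sum|c_k|$; see \cite{KT,CH}. For $g$ of frequency $\la$ with $g,g_t\in C_tL^2$, put
\[
g^\pm=e^{\pm it|D|}\big(g\pm i|D|^{-1}g_t\big),\qquad
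\|g\|_\cS=\|g^+\|_{\mathsf U^2}+\|g^-\|_{\mathsf U^2}.
\]
Note that
\begin{equation}\label{prof}
\partial_tg^\pm=\pm ie^{\pm it|D|}|D|^{-1}\Box g .
\end{equation}
We let $\cS$ be the closure, in this norm, of the functions with $\Box g\in L^1_{\rm loc}L^2$. Bounded spatial Fourier multipliers act boundedly on $\cS$. So do forward time shifts of functions with zero Cauchy data.

The norms adapted to $L$ are
\begin{align*}
|g|_\la&=\|g\|_{L^\infty L^2}+\la^{-1}\|g_t\|_{L^\infty L^2},\\
\|g\|_{\mathcal D_\la}&=|g|_\la+\sqrt\mu\,\|g_t\|_{L^2L^2}
+\frac{\sqrt\mu}{1+\mu\la}\Big(\la\|g\|_{L^2L^2}+\la^{-1}\|g_{tt}\|_{L^2L^2}\Big),\\
\|g\|_{\cX_\la}&=\|g\|_{\mathcal D_\la}+1_{\{\mu\la\le1\}}\|g\|_\cS,\\
\|f\|_{\cN_\la}&=\la\|L^{-1}f\|_{\cX_\la}.
\end{align*}
For $\mu=0$ the $L^2L^2$ terms are absent. In that case a product $g\Box h$ means the distribution $\partial_t(gh_t)-g_th_t-g\Delta h$. We set
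\[
\|g\|_{\cX^s}=\sum_\la\la^s\|g_\la\|_{\cX_\la},\qquad
\|f\|_{\cN^s}=\sum_\la\la^s\|f_\la\|_{\cN_\la}.
\]
If $G\in\cX^{n/2}$ is a gradient, then $\tilde v=\Delta^{-1}\nabla\cdot G_t$ and $G$ are bounded and continuous in time with values in $B$. They determine a $C^1$ map $Y$, up to a constant, by $dY=\tilde v\,dt+G\,dy$.

\section{Estimates for the Dyadic Pieces}

\subsection{The Wave Space}

We use the following theorem of Candy and Herr \cite[Theorem 2.2]{CH}.

\begin{thm}\label{CHthm}
Let $n\ge2$, and let $g,h\in\cS$ have frequencies $\la_1,\la_2$. For every $\la_0$,
\[
\|P_{\la_0}(gh)\|_\cS+\|\Box^{-1}P_{\la_0}(g\Box h)\|_\cS\lesssim
\Big(\frac{\la_1\la_2}{\la_0}\Big)^{n/2}\|g\|_\cS\|h\|_\cS .
\]
\end{thm}

In \cite{CH} this is stated for $t\in\R$, with $\Box h\in L^1_{\rm loc}L^2$ in the second term. To obtain the form above, extend $g$ and $h$ to $t<0$ by the cut-off free waves of \cite[Lemma 2.1]{CH}, and then pass to the closure.

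\begin{lem}\label{Sbasic}
Let $g,h$ have frequency $\la$. For all $\delta,T>0$,
\begin{gather}
|g|_\la\lesssim\|g\|_\cS\lesssim\|g(0)\|+\la^{-1}\|g_t(0)\|+\la^{-1}\|\Box g\|_{L^1L^2},\label{S1}\\
\|g\|_\cS\lesssim\delta^{1/2}\big(\|g\|_{L^2L^2}+\la^{-1}\|g_t\|_{L^2L^2}\big)+\delta^{-1/2}\la^{-1}\|\Box g\|_{L^2L^2}.\label{S2}
\end{gather}
If $\Box h\in L^1_{\rm loc}L^2$, then
\begin{equation}\label{S3}
\Big|\int_0^T\jp{\Box h,g}\,dt\Big|+\la^{-1}\Big|\int_0^T\jp{\Box h,g_t}\,dt\Big|\lesssim\la\|h\|_\cS\|g\|_\cS .
\end{equation}
\end{lem}

\begin{proof}
The bound \eqref{S1} follows from \eqref{prof} and the standard embeddings $\dot W^{1,1}\subset\mathsf U^2\subset L^\infty$ \cite{CH}.

For \eqref{S2}, let $W=g^\pm$, and let $W_j$ be the step function of averages of $W$ over consecutive intervals of length $2^{-j}/\delta$. A step function with steps of length $\ell$ has $\mathsf U^2$ norm at most $\ell^{-1/2}$ times its $L^2L^2$ norm. Moreover,
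\[
\|W_0\|_{L^2L^2}\le\|W\|_{L^2L^2},\qquad
\|W_{j+1}-W_j\|_{L^2L^2}\lesssim2^{-j}\delta^{-1}\|W_t\|_{L^2L^2}.
\]
Summing over $j\ge0$ and using \eqref{prof} gives \eqref{S2}.

For \eqref{S3}, express $g$ and $g_t$ through $g^\pm$. By \eqref{prof}, it suffices to bound $\int_0^T\jp{\partial_th^\pm,a}\,dt$ for an atom $a$. This integral is a sum of increments of $h^\pm$ paired with the steps of $a$. By Cauchy--Schwarz it is bounded by the quadratic variation norm of $h^\pm$, hence by $C\|h^\pm\|_{\mathsf U^2}$.
\end{proof}

Taking $\delta=\la$ in \eqref{S2} shows that $\|g\|_\cS\lesssim\|g\|_{\mathcal D_\la}$ when $\mu\la\approx1$. Hence
\begin{equation}\label{thr}
\|g\|_\cS\lesssim\|g\|_{\cX_\la}\qquad\text{whenever }\mu\la\le16 .
\end{equation}
For the same reason, changing $\la$ or $\mu$ by a bounded factor gives an equivalent norm.

\subsection{Linear Estimates}

\begin{lem}\label{lin}
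Let all functions have frequency $\la$. If $Lg=0$, then
\begin{equation}\label{L0}
\|g\|_{\cX_\la}\lesssim\|g(0)\|+\la^{-1}\|g_t(0)\| .
\end{equation}
For all $\la$,
\begin{align}
\|f\|_{\cN_\la}&\lesssim(\sqrt\mu\,\la)^{-1}\|f\|_{L^2L^2}\qquad(\mu>0),\label{L1}\\
\|f\|_{\cN_\la}&\lesssim\|f\|_{L^1L^2}+\sqrt\mu\,\|f\|_{L^2L^2}.\label{L2}
\end{align}
If $\mu\la\le1$, then
\begin{gather}
\|f\|_{\cN_\la}\lesssim\la\|\Box^{-1}f\|_\cS+\sqrt\mu\,\|f\|_{L^2L^2},\label{L3}\\
|L^{-1}(\mu\Delta g_t)|_\la\lesssim|g|_\la,\qquad |L^{-1}f|_\la\lesssim|\Box^{-1}f|_\la .\label{L4}
\end{gather}
\end{lem}

\begin{proof}
The case $\mu=0$ follows from \eqref{S1}, so let $\mu>0$. A solution of $Lg=f$ satisfies
\begin{align}
\frac12\frac d{dt}\big(\|g_t\|^2+\|\nabla g\|^2\big)+\mu\|\nabla g_t\|^2&=\jp{f,g_t},\label{E1}\\
\frac d{dt}\Big(\jp{g_t,g}+\frac\mu2\|\nabla g\|^2\Big)+\|\nabla g\|^2&=\|g_t\|^2+\jp{f,g}.\label{E2}
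\end{align}

Step 1: recovering the $\mathcal D_\la$ norm. Suppose that
\begin{equation}\label{Rhyp}
|g|_\la+\sqrt\mu\,\|g_t\|_{L^2L^2}\lesssim R,\qquad \sqrt\mu\,\|f\|_{L^2L^2}\lesssim\la(1+\mu\la)R .
\end{equation}
Integrating \eqref{E2} gives
\[
\la^2\|g\|_{L^2L^2}^2\lesssim(\mu^{-1}+\la+\mu\la^2)R^2+\la^{-2}\|f\|_{L^2L^2}^2\lesssim\mu^{-1}(1+\mu\la)^2R^2 .
\]
Together with $g_{tt}=f+\Delta g+\mu\Delta g_t$, this yields $\|g\|_{\mathcal D_\la}\lesssim R$.

Step 2: proof of \eqref{L0} and \eqref{L1}. By \eqref{E1} and Young's inequality, \eqref{Rhyp} holds with
\[
R=\|g(0)\|+\la^{-1}\|g_t(0)\|+\mu^{-1/2}\la^{-2}\|f\|_{L^2L^2}.
\]
If $\mu\la\le1$, apply \eqref{S2} with $\delta=\mu\la^2$ and $\Box g=f+\mu\Delta g_t$. This gives $\|g\|_\cS\lesssim R$, and both estimates follow.

Step 3: proof of the remaining estimates. Let $\mu\la\le1$, and put $\alpha=\mu|\xi|^2/2$ and $\beta=(|\xi|^2-\alpha^2)^{1/2}$. Then $\beta$ is real on the annulus. The fundamental solution of $L$ has symbol $K(s)=e^{-\alpha s}\sin(\beta s)/\beta$, so
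\begin{equation}\label{ker}
|K'(s)|+|\xi||K(s)|\le2(1+\alpha s)e^{-\alpha s}.
\end{equation}
In particular $\int_0^\infty\sup_\xi\mu|\xi|^2|K'(s)|\,ds\lesssim1$. Integration by parts gives
\begin{equation}\label{conv}
L^{-1}(\mu\Delta g_t)(t)=\int_0^t\mu\Delta K'(s)g(t-s)\,ds-\mu\Delta K(t)g(0).
\end{equation}
The time derivative of this function is $\int_0^t\mu\Delta K'(s)g_t(t-s)\,ds$. This proves the first part of \eqref{L4}. With $h=\Box^{-1}f$ we have $L^{-1}f=h+L^{-1}(\mu\Delta h_t)$, which proves the second.

Now let $f\in L^2L^2$, $h\in\cS$ and $g=L^{-1}f$. By \eqref{conv}, $g-h$ is an integral of forward shifts of $h$, composed with multipliers of integrable norm. The integrand is continuous in $\cS$, by the proof of \eqref{S2} and the continuity of translations in $H^1_t$. Hence $\|g\|_\cS\lesssim\|h\|_\cS$. By \eqref{E1} and \eqref{S3},
\[
\mu\|\nabla g_t\|^2_{L^2L^2}\le\sup_T\Big|\int_0^T\jp{\Box h,g_t}\,dt\Big|\lesssim\la^2\|h\|_\cS^2 .
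\]
So \eqref{Rhyp} holds with $R=\|h\|_\cS+\sqrt\mu\,\la^{-1}\|f\|_{L^2L^2}$, and \eqref{L3} follows from Step 1.

Finally, \eqref{L2} follows from \eqref{L3} and \eqref{S1} if $\mu\la\le1$, and from \eqref{L1} otherwise.
\end{proof}

Since $g-L^{-1}Lg$ solves the homogeneous equation, \eqref{L0} gives
\begin{equation}\label{L5}
\|Lg\|_{\cN_\la}\lesssim\la\|g\|_{\cX_\la}.
\end{equation}

\subsection{Bilinear Estimates}

Consider frequencies $\la_1,\la_2$ interacting with output frequency $\la_0$. The two largest of the three are comparable. Put
\[
\hi=\max(\la_1,\la_2),\qquad \lo=\min(\la_0,\la_1,\la_2),\qquad \Gamma=\Big(\frac{\la_1\la_2}{\la_0}\Big)^{n/2}.
\]
For $g,h$ of frequencies $\la_1,\la_2$, Bernstein's inequality gives
\begin{equation}\label{Bern}
\|P_{\la_0}(gh)\|\lesssim\lo^{n/2}\|g\|\|h\|,\qquad\text{and}\qquad \lo^{n/2}\approx(\la_0/\hi)^n\,\Gamma .
\end{equation}

\begin{lem}\label{bil}
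Let $\|g\|_{\cX_{\la_1}}=\|h\|_{\cX_{\la_2}}=\|f\|_{\cN_{\la_2}}=1$. Then
\begin{align}
\|P_{\la_0}(gh)\|_{\cX_{\la_0}}&\lesssim\Gamma,\label{A}\\
\|P_{\la_0}(gf)\|_{\cN_{\la_0}}&\lesssim(\la_0/\la_2)\,\Gamma.\label{Mo}
\end{align}
If $\mu\la_0\le1$ and $\la_1\approx\la_2$, then also
\begin{equation}\label{En}
\la_0\,|L^{-1}P_{\la_0}(gf)|_{\la_0}\lesssim\la_0^{n/2}(1+\mu\hi).
\end{equation}
\end{lem}

\begin{proof}
For $\mu=0$, the first two estimates are Theorem \ref{CHthm}. Let $\mu>0$, write $P=P_{\la_0}$, and put $\theta=(1+\mu\hi)/(1+\mu\la_0)$. Since $\theta\lesssim\hi/\la_0$ and $n\ge2$, \eqref{Bern} gives
\begin{equation}\label{room}
\lo^{n/2}\,\theta\,\hi/\la_0\lesssim\Gamma .
\end{equation}
When $\mu\la_0\le1$ and $\mu\hi>16$, we have $\la_1\approx\la_2$ and $\mu\la_1,\mu\la_2\gtrsim1$. In this case the definition of the norms gives
\begin{equation}\label{par}
\|\partial_t^jg\|_{L^2L^2}+\|\partial_t^jh\|_{L^2L^2}\lesssim\sqrt\mu\,\hi^{\,j},\qquad j=0,1,2 .
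\end{equation}

Step 1: proof of \eqref{A}. By \eqref{Bern} and the Leibniz rule,
\begin{gather}
|P(gh)|_{\la_0}+\sqrt\mu\,\|\partial_tP(gh)\|_{L^2L^2}\lesssim\lo^{n/2}\,\hi/\la_0,\label{Aen}\\
\sqrt\mu\,\Big(\hi\,\|P(gh)\|_{L^2L^2}+\hi^{-1}\|\partial_t^2P(gh)\|_{L^2L^2}\Big)\lesssim\lo^{n/2}(1+\mu\hi).\notag
\end{gather}
In the second line, the factor placed in $L^2L^2$ is the one of higher frequency for $gh$, and one with the most time derivatives for $\partial_t^2(gh)$. By \eqref{room}, $\|P(gh)\|_{\mathcal D_{\la_0}}\lesssim\Gamma$.

It remains to bound the $\cS$ norm when $\mu\la_0\le1$. If $\mu\hi\le16$, use \eqref{thr} and Theorem \ref{CHthm}. Otherwise \eqref{par} gives
\[
\la_0^{-1}\|\Box P(gh)\|_{L^1L^2}\lesssim\la_0^{n/2-1}\mu\hi^2\approx\lo^{n/2}\,\theta\,\hi/\la_0,
\]
and we conclude by \eqref{S1}, \eqref{Aen} and \eqref{room}.

Step 2: proof of \eqref{Mo}. Write $f=\Box w-\mu\Delta w_t$ with $\|w\|_{\cX_{\la_2}}=\la_2^{-1}$. Then
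\begin{equation}\label{fL2}
\|\Box w\|_{L^2L^2}\lesssim\mu^{-1/2}(1+\mu\la_2),\qquad \|\mu\Delta w_t\|_{L^2L^2}\lesssim\sqrt\mu\,\la_2 .
\end{equation}
With one exception, we shall bound each term in $\cN_{\la_0}$ by $\lo^{n/2}\theta$. By \eqref{room} this is enough.

If $\mu\la_0>1$, the bound follows from \eqref{L1}, \eqref{Bern} and \eqref{fL2}. Let $\mu\la_0\le1$. By \eqref{fL2}, both $P(g\Box w)$ and $P(g\,\mu\Delta w_t)$ have $L^2L^2$ norm at most $C\mu^{-1/2}\lo^{n/2}\theta$. This controls the last terms of \eqref{L2} and \eqref{L3}.

If $\mu\hi>16$, then \eqref{par} and \eqref{fL2} give $\|P(gf)\|_{L^1L^2}\lesssim\la_0^{n/2}\mu\hi$, and \eqref{L2} applies.

Now let $\mu\hi\le16$, and consider $P(g\,\mu\Delta w_t)$. If $\la_2\le16\la_0$, then \eqref{L1} gives the bound $\lo^{n/2}$. Otherwise $\la_1\approx\la_2$, so $\|g\|_{L^2L^2}\lesssim(\sqrt\mu\,\la_2)^{-1}$. The term then has $L^1L^2$ norm at most $C\lo^{n/2}$, and \eqref{L2} applies.

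The exception is $P(g\Box w)$ with $\mu\hi\le16$. Here \eqref{thr} and Theorem \ref{CHthm} give $\la_0\|\Box^{-1}P(g\Box w)\|_\cS\lesssim(\la_0/\la_2)\Gamma$, and \eqref{L3} completes the proof.

Step 3: proof of \eqref{En}. Only the exceptional term needs attention, and we now allow $\mu=0$. By density we may assume $\Box w\in L^1_{\rm loc}L^2$. By \eqref{L4} and \eqref{prof}, it suffices to bound
\[
\Big|\int_0^T\jp{\Box w,\ \bar g\,Pe^{\pm it|D|}\phi}\,dt\Big|,\qquad\|\phi\|=1 .
\]
By Theorem \ref{CHthm}, the pieces of $\bar g\,Pe^{\pm it|D|}\phi$ at frequencies comparable to $\la_2$ have $\cS$ norm at most $C(\la_0\la_1/\la_2)^{n/2}\approx\la_0^{n/2}$. Now apply \eqref{S3}.
\end{proof}

The estimates \eqref{A} and \eqref{Mo} cannot be summed as they stand. The structure of the nonlinearities supplies the missing factor. Put $\Theta=(\la_0/\hi)\,\Gamma$.

\begin{lem}\label{struct}
Let the first factor in each product below have frequency $\la_1$, and the second $\la_2$. Let $G$ be a gradient, and let $\omega,\omega'$ be spatially closed differential forms. Then
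\begin{align*}
\|P_{\la_0}\cB(G,f)\|_{\cN_{\la_0}}&\lesssim\Theta\,\|G\|_{\cX_{\la_1}}\|f\|_{\cN_{\la_2}},\\
\|P_{\la_0}(\omega\wedge\omega')\|_{\cX_{\la_0}}&\lesssim\Theta\,\|\omega\|_{\cX_{\la_1}}\|\omega'\|_{\cX_{\la_2}},\\
\|P_{\la_0}\mu\nabla(a\,h_t)\|_{\cN_{\la_0}}&\lesssim\lo^{n/2}\|a\|_{L^\infty L^2}\|h\|_{\cX_{\la_2}}.
\end{align*}
Moreover $\lo^{n/2}\lesssim\Theta$, and $\|\mu\nabla h_t\|_{\cN_{\la_2}}\lesssim\|h\|_{\cX_{\la_2}}$.
\end{lem}

\begin{proof}
If $\la_1\le\la_2$, the first estimate is \eqref{Mo}. Otherwise we use $\PP(f^k\nabla Y^k)=-\PP(Y^k\nabla f^k)$, which gains $\la_2/\la_1$ in \eqref{Mo}.

For the second, let $\la_1\ge\la_2$ by symmetry. Write $\omega=d\eta$, where $\eta$ is obtained from $\omega$ by a multiplier of order $-1$. Then $\omega\wedge\omega'=d(\eta\wedge\omega')$, which gains $\la_0/\la_1$ in \eqref{A}.

The remaining estimates follow from \eqref{L1} and \eqref{Bern}.
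\end{proof}

\section{Global Existence and the Inviscid Limit}

\subsection{Construction of the Solution}

Every term of $\cM$ is built from the operations of Lemma \ref{struct}, from the map $G\mapsto LY$ bounded by \eqref{L5}, and from Riesz transforms. Indeed, each minor of $G$ is a coefficient of a form $dY^{i_1}\wedge\dots\wedge dY^{i_k}$, all of whose partial products are closed. The coefficient $AA^\top-I$ is a polynomial in $G$ without constant term. We measure its dyadic pieces in $L^\infty L^2$, where \eqref{Bern} applies.

We have $\Theta\approx\lo^{n/2}$ when $\la_0\approx\hi$, and $\Theta\approx\la_0^{1-n/2}\hi^{\,n-1}$ when $\la_1\approx\la_2$. Therefore
\begin{equation}\label{sum}
\sum_{\la_0}\la_0^s\,\Theta\lesssim\min\big(\la_1^{n/2}\la_2^s,\ \la_1^s\la_2^{n/2}\big),\qquad s\in\Big\{\frac{n-1}2,\frac n2\Big\}.
\end{equation}
So $\cM$ is a polynomial in $(G,z)$, whose terms contain $G$ and have total degree at least two. Each term is bounded in $\cX^s$ when any one of its $G$ arguments is measured in $\cX^s$ and the others in $\cX^{n/2}$.

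\begin{prop}\label{series}
If $\|u\|_B+|z|$ is smaller than a constant depending only on $n$, then \eqref{FP} has a solution $G=\Phi(u,z)$. It is unique in a ball of $\cX^{n/2}$ whose radius depends only on $n$. Moreover
\begin{equation}\label{Phi}
\Phi(u,z)=\sum_{j\ge1,\ l\ge0}z^l\,\Phi_{jl}(u,\dots,u),\qquad \Phi_{10}(u)=G_L,
\end{equation}
where $\Phi_{jl}$ is $j$-linear. For $s$ as in \eqref{sum} and any $i$,
\begin{equation}\label{Phib}
\|\Phi_{jl}(u_1,\dots,u_j)\|_{\cX^s}\le C^{j+l}\|u_i\|_{\dot B^s_{2,1}}\prod_{i'\ne i}\|u_{i'}\|_B .
\end{equation}
For every $s>n/2$,
\begin{equation}\label{high}
\sum_\la\la^{2s}\|P_\la\Phi(u,0)\|^2_{\cX_\la}\lesssim_s\|u\|^2_{\dot H^s}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{L0}, $\|G_L\|_{\cX^s}\lesssim\|u\|_{\dot B^s_{2,1}}$. Existence and uniqueness follow from the contraction principle.

Substituting \eqref{Phi} into \eqref{FP} determines the $\Phi_{jl}$ recursively. In each step of the recursion, we use the $\cX^s$ norm for the argument that contains $u_i$. The best constants in \eqref{Phib} are then dominated by the Taylor coefficients of the solution $g(x,\zeta)$ of
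\[
g=C\big(x+\zeta g+(1+\zeta)(g^2+\dots+g^N)\big),\qquad g(0,0)=0,
\]
where $N$ is the degree of $\cM$ in $G$. This function is analytic at the origin, which proves \eqref{Phib} and the convergence of \eqref{Phi}.

The maps $\Phi_{j0}$ involve only products, spatial Fourier multipliers and operations in time. Hence $P_\la\Phi_{j0}$ vanishes if all its arguments have frequencies below $\la/(8j)$. By \eqref{Phib},
\[
\la^{n/2}\|P_\la\Phi_{j0}(u,\dots,u)\|_{\cX_\la}\le jC^j\|u\|_B^{j-1}\sum_{\la'\ge\la/(8j)}(\la')^{n/2}\|u_{\la'}\| .
\]
Multiply by $\la^{s-n/2}$ and take the $\ell^2$ norm. Young's inequality gives the bound $C_sj^{1+s}C^j\|u\|_B^{j-1}\|u\|_{\dot H^s}$. This is summable in $j$ under a smallness condition that does not depend on $s$.
\end{proof}

We write $G=\Phi(u,0)$ and $U_L=(\partial_tY_L,\nabla Y_L)$. By \eqref{Phib}, the map $u\mapsto G$ is Lipschitz uniformly in $\mu$, and
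\begin{equation}\label{quad}
\sup_{t\ge0}\|\tilde U(t)-U_L(t)\|_B\lesssim\|u\|_B^2 .
\end{equation}

Uniqueness has three further consequences. First, $\Phi(u,z)$ is the solution with viscosity $(1+z)\mu$. Second, $\Phi$ commutes with translations and rotations. Third, for $\rho$ near $1$,
\begin{equation}\label{scale}
\Phi(u,z)(\rho t,\rho y)=\Phi\Big(u(\rho\,\cdot),\ \frac{1+z}\rho-1\Big)(t,y).
\end{equation}
Call a free datum \emph{regular} if $\hat u\in C_c^\infty(\R^n\setminus\{0\})$. Regular free data are dense in the norm of $B$. For such data, differentiating \eqref{scale} at $\rho=1$ and $z=0$ gives
\begin{equation}\label{SG}
SG=D_u\Phi(u,0)[r\partial_ru]-\partial_z\Phi(u,0).
\end{equation}

\subsection{Proof of Theorem \ref{T1}(i) and (ii)}

Let $U_0$ be admissible and small in $B$. By Lemma \ref{comp} its free datum satisfies $\|u\|_B\lesssim\|U_0\|_B$. Let $G=\Phi(u,0)$. By \eqref{con}, $\tilde U(0)=U_0\circ X_0$. Choose the constant in $Y$ so that $X(0,\cdot)=X_0$. Since $G$ is small in $L^\infty$ and $\det(I+G)=1$, each $X(t,\cdot)$ is a volume-preserving diffeomorphism. Define $U=\tilde U\circ X^{-1}$.

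If $u$ is regular, then $G$ is smooth in $y$ by \eqref{high}. The changes of variables in Section 2.1 can be reversed, and $U$ solves \eqref{VE}. For general $u$, approximate by regular data, keeping $X_0(0)$ fixed. The functions $\tilde U$ converge uniformly, so $X$ and $U$ converge locally uniformly. We can therefore pass to the limit in the divergence form of \eqref{VE}, tested in the momentum equation against divergence-free fields.

We have $(\nabla v)\circ X=G_tA$, and $\|G\|_{\cX^{n/2}}$ controls $\sqrt\mu\,\|G_t\|_{L^2_tB}$. So Lemma \ref{comp} gives (i). In the same way, \eqref{high} and Lemma \ref{comp} give (ii) with $\dot H^m$ in place of $H^m$.

It remains to bound the $L^2$ norm. After eliminating the pressure, $\partial_tU$ is a combination of $\mu\Delta v$ and Riesz transforms of $\nabla U$ and $\nabla(U\otimes U)$. Suppose that $U$ is bounded in $\dot H^j\cap L^\infty$ locally in time, for an integer $j\ge1$. Then so is $U\otimes U$, and hence the low frequencies of $U(t)-U_0$ are bounded in $\dot H^{j-1}$ locally in time. Descending from $j=m$, we find $U\in L^\infty_{\rm loc}H^m$. This justifies the energy identity
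\[
\|U(t)\|^2+2\mu\int_0^t\|\nabla v\|^2\,d\tau=\|U_0\|^2,
\]
and the estimate in (ii) follows. For $m>n/2+1$, uniqueness follows from the usual $L^2$ estimate for the difference of two solutions.

\subsection{Proof of Theorem \ref{T1}(iii)}

It suffices to prove two statements.
\begin{enumerate}
\item[(a)] For each $T$, $\tilde U^\mu\to\tilde U^0$ uniformly on $[0,T]\times\R^n$.
\item[(b)] For each $\eta>0$ there are $T,\mu_0>0$ such that $\|\tilde U^\mu(t)\|_{L^\infty}\le\eta$ for $t\ge T$ and $0\le\mu\le\mu_0$.
\end{enumerate}
Indeed, (a) implies that $X^\mu-X^0\to0$ uniformly on $[0,T]\times\R^n$. Since $\tilde U^0$ is uniformly continuous there, $U^\mu\to U^0$ uniformly on that set. For $t\ge T$ we use (b). By the uniform Lipschitz dependence on $u$, we may assume that $u$ is regular in proving (a) and (b).

In that case $U_0$ belongs to every $H^m$, by \eqref{con} and \eqref{high}. The $L^2$ estimate for the difference gives $\|U^\mu(t)-U^0(t)\|\le C_T\mu$ on $[0,T]$. Interpolation with (ii) gives uniform convergence of $U^\mu$, and Gronwall's inequality gives that of the flows. This proves (a).

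For (b), we use \eqref{Phib} with $s=(n-1)/2$, and \eqref{high}. They show that the frequencies outside a large interval $[\la_*^{-1},\la_*]$ contribute at most $\eta/2$ to $\|\tilde U^\mu(t)\|_{L^\infty}$, for all $t$ and $\mu$.

Fix $\la$ in this interval and let $\mu\le\la_*^{-1}$. By \eqref{SG}, $G$ and $SG$ are bounded in $\cX^{n/2}$ uniformly in $\mu$. The Strichartz estimate
\[
\|e^{\pm it|D|}\phi_\la\|_{L^6L^\infty}\lesssim\la^{\frac n2-\frac16}\|\phi_\la\|
\]
holds for all $n\ge2$, and it extends to $\cS$ by applying it to the steps of an atom. The commutator $[S,P_\la]$ is a bounded multiplier supported in the same annulus. Hence $\tilde U_\la$ and $S\tilde U_\la$ are bounded in $L^6L^\infty$.

Let $\varphi(s)=\tilde U_\la(s,sy/t)$. Then $s\varphi'(s)=(S\tilde U_\la)(s,sy/t)$, so
\[
t|\varphi(t)|^6=\int_0^t(s|\varphi|^6)'\,ds\lesssim\int_0^t\big(|\varphi|^6+|s\varphi'|^6\big)\,ds\le C(\la,u).
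\]
Thus each of the finitely many remaining pieces is $O(t^{-1/6})$, uniformly in $y$ and $\mu$. This proves (b) and completes the proof of Theorem \ref{T1}.

\subsection{Sharpness of the Space}

Let $\phi$ be divergence free, with $\hat\phi\in C_c^\infty(\R^n\setminus\{0\})$ and $\phi(0)\ne0$. Take $\mu=0$, $F_0=I$ and
\[
v_0=\frac\epsilon J\sum_{j=J+1}^{2J}\cos(|D|)\big[\phi(2^j\,\cdot)\big].
\]
Then $\|v_0\|_B\lesssim\epsilon$ and $\|v_0\|_{\dot B^{n/2}_{2,q}}\lesssim\epsilon J^{1/q-1}$. As $J\to\infty$, $v_0$ tends to zero in $L^2$, and in $L^\infty$ by the dispersive estimate.

Since $\cos^2|D|=\frac12+\frac12\cos2|D|$, the linear velocity at $(t,y)=(1,0)$ tends to $\frac\epsilon2\phi(0)$. Fix $\epsilon$ small. By \eqref{quad}, $\|v(1)\|_{L^\infty}\ge\frac\epsilon4|\phi(0)|$ for large $J$, although the data tend to zero in $L^2\cap L^\infty\cap\dot B^{n/2}_{2,q}$ for every $q>1$.

\section{Energy Estimate and Convergence Rate in Two Dimensions}

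In this section $n=2$ and $0\le\mu\le1$. Then $\Theta=\min(\la_1,\la_2)$.

\subsection{Estimates at the Energy Level}

For a sequence $c=(c_\la)$ of nonnegative numbers, define
\[
\|c\|_\sharp=\sup_\la\jp\la^2c_\la,\qquad
\|c\|_\flat=\sup_{\la\le1}c_\la+\Big(\sum_{\la>1}c_\la^2\Big)^{1/2}.
\]
We apply these norms to functions by taking for $c_\la$ the appropriate dyadic norm. This is $\cX_\la$ for solutions, $\cN_\la$ for forces, $L^\infty L^2$ for coefficients, and $L^2$ for data. To control the low frequencies, we also put
\[
[G]=\sup_{\la\le1}\la^{-1/2}|G_\la|_\la,\qquad [u]=\sup_{\la\le1}\la^{-1/2}\|u_\la\| .
\]

\begin{lem}\label{low}
For any $i$,
\begin{align*}
\|\Phi_{jl}(u_1,\dots,u_j)\|_\sharp&\le C^{j+l}\prod_{i'}\|u_{i'}\|_\sharp,\\
\|\Phi_{jl}(u_1,\dots,u_j)\|_\flat+[\Phi_{jl}(u_1,\dots,u_j)]&\le C^{j+l}\big(\|u_i\|_\flat+[u_i]\big)\prod_{i'\ne i}\|u_{i'}\|_\sharp .
\end{align*}
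\end{lem}

\begin{proof}
It suffices to prove the corresponding bounds for the terms of $\cM$, and then to repeat the proof of \eqref{Phib}.

Consider one of the bilinear operations of Lemma \ref{struct}, or a product of coefficients. Let its arguments have dyadic norms $c_\la$ and $c'_\la$, with $\|c\|_\sharp=1$. The output at frequency $\la_0$ is bounded by a constant times
\[
\sum_{\la\approx\la_0}c'_\la+\jp{\la_0}^{-2}\sum_{\la\lesssim\la_0}\la c'_\la+\sum_{\la\gtrsim\la_0}\la\jp\la^{-2}c'_\la .
\]
This gives the product law $\sharp\times\sharp\to\sharp$. The last two sums are at most $C\jp{\la_0}^{-1}\sup_\la c'_\la$, so it also gives $\sharp\times\flat\to\flat$.

Next we estimate $[\,\cdot\,]$. The only term of $\cM$ that is linear in $G$ is $zL^{-1}\mu\Delta\partial_t\nabla\PP Y$, and it is bounded in $[\,\cdot\,]$ by \eqref{L4}. Every other term ends with one of the three bilinear operations of Lemma \ref{struct}. For $\la_0\le1$, we claim that the contribution of frequencies $\la_1,\la_2$ to the norm $|\cdot|_{\la_0}$ of that term is at most
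\[
C\lo\,\jp{\hi}\,c_{\la_1}c'_{\la_2}.
\]
For the viscous term this is in Lemma \ref{struct}. For $\sigma(G)$ it follows from \eqref{Aen} and the gain $\la_0/\hi$ in the wedge product. For $\cB$ it follows from Lemma \ref{struct} if $\la_0\approx\hi$, and from \eqref{En} otherwise.

With one argument of norm one in $\sharp$ and the other of norm one in $\flat$, the sum over $\la_1,\la_2$ is at most
\[
C\la_0+C\la_0\sum_{\la\gtrsim\la_0}\jp\la^{-1}\lesssim\la_0\log(e/\la_0)\lesssim\la_0^{1/2}.
\]
This proves the lemma.
\end{proof}

\subsection{The Highest-order Energy Estimate}

We prove Theorem \ref{T2}. Put $k=\kappa-1\ge3$. Constants may now depend on $k$ and $M$.

Step 1: the data. Since $\det F_0=1$, we have $F_0^{-1}=I-\nabla H_0^\perp$, so we may take $X_0^{-1}(x)=x-H_0^\perp(x)$. Then $Y_0=H_0^\perp\circ X_0$. Apply \eqref{chain} to the map $X_0^{-1}$. In each product all factors lie in $H^1$, and all but at most one lie in $H^2$. Hence
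\[
\sum_{|a|\le k}\|\Lambda^a(\tilde V_0,Y_0)\|_{H^1}\lesssim M .
\]
The relation $v_0=\nabla^\perp V_0$ becomes
\[
\tilde v_{0,i}=\big((I+G_0)\nabla^\perp\tilde V_0\big)_i=\nabla_i^\perp\tilde V_0+\nabla_a^\perp(\tilde V_0\,G_{0,ia}).
\]
The first expression bounds $\Lambda^a\tilde v_0$ in $L^2$, and the second bounds it in $\dot H^{-1}$. Together with Lemma \ref{comp}, this gives
\begin{equation}\label{data}
\sum_{|a|\le k}\|\Lambda^au\|_{L^2\cap\dot H^{-1}}\lesssim M,\qquad \|u\|_{H^2}\le C\epsilon_1,
\end{equation}
where the last constant is absolute.

Step 2: the Lagrangian estimate. In this step $\Omega$ denotes the generator of rotations on vectors and matrices. It differs from the componentwise operator by a constant matrix, which does not affect sums over $|a|\le k$.

Let $u$ be regular first. Differentiate \eqref{scale}, and the corresponding identities for translations and rotations, with respect to the group parameters. We find that $Z^aG$ is a sum, over $j\ge1$ and $l\le|a|$, of $O(j^{|a|})$ terms with bounded coefficients of the form
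\[
\Phi_{jl}(\Lambda^{a_1}u,\dots,\Lambda^{a_j}u),\qquad \sum_i|a_i|\le|a| .
\]
Apply Lemma \ref{low}, with the $\flat$ norm on an argument of highest order. The other arguments have order at most $\lfloor k/2\rfloor\le k-2$, so they are bounded in $H^2$ and hence in $\sharp$. At least $j-k-1$ of them equal $u$, which is small in $\sharp$. The series therefore converges if $\epsilon_1$ is below an absolute constant, and
\begin{equation}\label{ZG}
\sum_{|a|\le k}\big(\|Z^aG\|_\flat+[Z^aG]\big)\lesssim M .
\end{equation}
The general case follows by approximating $u$ by regular data in the norms of \eqref{data}.

Step 3: return to Eulerian coordinates. By \eqref{ZG}, the series $Y=\sum Y_\la$ converges, and it has the initial value chosen in Step 1. Bernstein's inequality gives, uniformly in $t$,
\begin{equation}\label{ZY}
\sum_{|b|\le k}\big(\|Z^b\tilde U\|+\|Z^bY\|_{L^6}\big)+\sum_{|b|\le k-1}\big(\|Z^b\tilde U\|_{L^3}+\|Z^bY\|_{L^\infty}\big)\lesssim M .
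\end{equation}
Apply \eqref{chain} with $w=U$. If every factor $Z^{b_i}Y$ has order at most $k-1$, we use $L^2\times L^\infty$. Otherwise one of them has order $k$. Then $|b_0|\le1$ and the others have order at most $2$, so we use $L^3\times L^6\times L^\infty$. This proves Theorem \ref{T2}.

\subsection{The Convergence Rate}

We first derive pointwise decay from the norm $\sharp$.

\begin{lem}\label{decay}
Suppose that, on $[0,T]$, each of $g$, $\Omega g$ and $Sg$ agrees with a function of $\sharp$ norm at most $R$. Then $w=(\Delta^{-1}\nabla\cdot g_t,\,g)$ satisfies $\|w(T)\|_{L^\infty}\lesssim R\jp T^{-1/2}$.
\end{lem}

\begin{proof}
For $T\le1$, use Bernstein's inequality. Let $T>1$. If $|y|\ge T/2$, we use the Sobolev inequality in polar coordinates,
\[
|y|\,|w_\la(y)|^2\lesssim\sum_{j\le1}\|\Omega^jw_\la\|\,\|\partial_r\Omega^jw_\la\|\lesssim\la\jp\la^{-4}R^2,
\]
and sum over $\la$.

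Let $|y|\le T/2$ and $b=y/T$. We claim that
\begin{equation}\label{trace}
\|w_\la(s,sb)\|_{L^2_s}\lesssim(\la^{1/2}+\la)\|g_\la\|_{\cX_\la}.
\end{equation}
If $\mu\la>1$, then $\|w_\la\|_{L^2L^\infty}\lesssim\la\sqrt\mu\,\|g_\la\|_{\mathcal D_\la}$, which suffices. If $\mu\la\le1$, it suffices by the atomic structure to treat a free wave $e^{\pm is|D|}\phi_\la$. Its value at $(s,sb)$ is a constant multiple of
\[
\int_{\mathbb S^1}\int_0^\infty e^{is\varrho(\pm1+b\cdot\omega)}\,\hat\phi_\la(\varrho\omega)\,\varrho\,d\varrho\,d\omega .
\]
Since $|\pm1+b\cdot\omega|\ge\frac12$, Plancherel's theorem in $s$ and Cauchy--Schwarz in $\omega$ give the bound $\la^{1/2}\|\phi_\la\|$. This proves \eqref{trace}.

The map $g\mapsto w$ commutes with $S$. So $\varphi(s)=w(s,sb)$ and $s\varphi'(s)=(Sw)(s,sb)$ both have norm $O(R)$ in $L^2(0,T)$. Therefore $T|\varphi(T)|^2=\int_0^T(s|\varphi|^2)'\,ds\lesssim R^2$.
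\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Here $k=5$. By \eqref{ZG} and Lemma \ref{decay}, applied to $G$ and $\nabla G$,
\begin{equation}\label{dec}
\|U^\mu(t)\|_{H^1}\lesssim1,\qquad \|U^\mu(t)\|_{W^{1,\infty}}\lesssim\jp t^{-1/2}.
\end{equation}
Hence $\|U^\mu(t)\|_{L^p}\lesssim\jp t^{1/p-1/2}$. This is \eqref{upper} with the minimum replaced by $1$.

Let $\mu>0$, and let a dot denote $\mu\partial_\mu$, so that $\dot G=\partial_z\Phi(u,0)$. Differentiating \eqref{FP} in $z$ gives
\begin{equation}\label{dz}
\partial_z\Phi(u,z)=\Psi(u,z)\,\cW\big(\Phi(u,z)\big),
\end{equation}
where, with $G=\Phi(u,z)$,
\[
\Psi(u,z)f=\big(I-D_G\cM(G,z)\big)^{-1}\nabla L^{-1}\big[\PP f+\cB(G,f)\big].
\]
By the product laws in Lemma \ref{low}, $\Psi$ is a bounded operator in the $\sharp$ norms. It is analytic in $(u,z)$, with $u$ measured in $\sharp$, and it satisfies
\begin{equation}\label{Psilow}
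[\Psi(u,0)f]\lesssim\|f\|_\sharp+\sup_{\la\le1}\la^{-1/2}\|f_\la\|_{\cN_\la}.
\end{equation}
The operator $\Psi$ and its derivatives are causal: their output on $[0,T]$ depends only on the restriction of $f$ to $[0,T]$.

By \eqref{scale}, $\dot G(\rho\,\cdot)=\rho^{-1}\partial_z\Phi(u(\rho\,\cdot),\rho^{-1}-1)$. Insert \eqref{dz} and differentiate at $\rho=1$, and argue likewise for rotations. This expresses $\dot G$, $S\dot G$ and $\Omega\dot G$ as sums of bounded causal operators applied to
\[
f=\cW(G)\qquad\text{or}\qquad f=D\cW(G)[ZG].
\]
By \eqref{ZY}, each such $f$ is $\mu$ times the divergence of a function bounded in $L^\infty H^3$. By \eqref{L2},
\[
\|1_{[0,T]}f_\la\|_{\cN_\la}\lesssim\big(T+\sqrt{\mu T}\big)\|f_\la\|_{L^\infty L^2}\lesssim\mu\jp T\,\la\jp\la^{-3}.
\]
We may replace $f$ by $1_{[0,T]}f$ without changing the outputs on $[0,T]$. Lemma \ref{decay} and \eqref{Psilow} then give
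\[
\|\dot{\tilde U}(T)\|_{L^\infty}\lesssim\mu\jp T^{1/2},\qquad
\|\dot{\tilde U}(T)\|+\|\dot Y(T)\|_{L^\infty}\lesssim\mu\jp T .
\]

Differentiating $\tilde U^\mu=U^\mu\circ X^\mu$ gives $\dot U\circ X=\dot{\tilde U}-\dot Y\cdot(\nabla U)\circ X$. By \eqref{dec},
\[
\|\partial_\mu U^\mu(T)\|\lesssim\jp T,\qquad \|\partial_\mu U^\mu(T)\|_{L^\infty}\lesssim\jp T^{1/2}.
\]
We interpolate and integrate in $\mu$, using Theorem \ref{T1}(iii) at the endpoint $\mu=0$. The result is $\|U^\mu(T)-U^0(T)\|_{L^p}\lesssim\mu\jp T^{1/2+1/p}$, which completes the proof of \eqref{upper}.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Since $U_0\ne0$, \eqref{con} shows that $u\ne0$. By duality and density, there is a regular free datum $\psi_0$ with
\[
\|\psi_0\|_{\dot B^{-1}_{2,\infty}}\le1,\qquad \jp{u,\psi_0}\ge c_0\|u\|_B,
\]
where $c_0>0$ is absolute. Let $\psi(t)$ be its evolution under the linear inviscid system, which is unitary on every dyadic piece. Then $\jp{U_L^0(t),\psi(t)}=\jp{u,\psi_0}$ for all $t$. For small $\mu$, \eqref{ker} applies on the Fourier support of $\psi_0$ and gives
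\[
|\jp{U_L^\mu(t),\psi(t)}|\le C_1e^{-c_1\mu t},
\]
with constants depending on $U_0$. By \eqref{quad},
\begin{equation}\label{pair}
\jp{\tilde U^0(t)-\tilde U^\mu(t),\psi(t)}\ge c_0\|u\|_B-C\|u\|_B^2-C_1e^{-c_1\mu t}.
\end{equation}

By stationary phase, $|\psi|+|\nabla\psi|\lesssim\jp t^{-1/2}\jp{t-|x|}^{-3}$. Hence $\psi(t)$ and $\nabla\psi(t)$ have $L^q$ norm $O(\jp t^{1/q-1/2})$ for $1\le q\le\infty$. The maps $y\mapsto y+\tau Y$, $0\le\tau\le1$, are uniformly bi-Lipschitz. So \eqref{ZY} gives, for either solution,
\[
|\jp{U,\psi}-\jp{\tilde U,\psi}|=|\jp{\tilde U,\psi\circ X-\psi}|\lesssim\|\tilde U\|\,\|Y\|_{L^6}\|\nabla\psi\|_{L^3}\lesssim\jp t^{-1/6}.
\]
Choose $\epsilon_1$ so small that $C\|u\|_B\le c_0/2$ in \eqref{pair}, and then choose $K$ large. For $t\ge K/\mu$ we obtain
\[
\jp{U^0(t)-U^\mu(t),\psi(t)}\ge\frac{c_0}4\|u\|_B .
\]
Since $\|\psi(t)\|_{L^{p'}}\lesssim t^{1/2-1/p}$, H\"older's inequality gives \eqref{lower}.

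Finally, the right side of \eqref{upper} is at most $C\mu^{1/2-1/p}$ for all $t$, and \eqref{lower} at $t=K/\mu$ gives the matching lower bound. This completes the proof of Theorem \ref{T3}.
\end{proof}

\end{document}
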